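\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{\restriction}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Saccharinity with ccc, DC and a $\sigma$-ideal}

\medskip
\textbf{\small Abstract}

{\small We construct an extension of $L$ with the same $\omega_1$, in whose $L(\mathbb R)$ there is a $\Pi^1_2$ ccc forcing notion $\Q$ such that every set of reals equals a Borel set modulo the $\sigma$-ideal associated with $\Q$. The forcing is $\omega^\omega$-bounding and not $\sigma$-linked, hence not sweet, and its ideal satisfies a zero-one law and Lusin's theorem. So Solovay's inaccessible can be taken away for a definable non-sweet ccc forcing while keeping both $DC$ and the $\sigma$-ideal itself. The earlier saccharinity theorems of Kellner--Shelah, Horowitz--Shelah and Shelah close the ideal under unions of size $\aleph_1$.}
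\end{center}

\textbf{\large 1. Introduction}

\textbf{Some history}

Two theorems are the starting point of the subject.

\textbf{Theorem ([So]):} If an inaccessible cardinal is consistent, then so is $ZF+DC+$``every set of reals is Lebesgue measurable and has the Baire property''.

\textbf{Theorem ([Sh176]):} 1. In $ZF+DC$, Lebesgue measurability of all sets implies that $\omega_1$ is inaccessible in $L$ and that there is no $\omega_1$-sequence of distinct reals.

2. No inaccessible is needed for the Baire property of all sets.

The second part is proved by amalgamating \emph{sweet} forcing notions. Sweetness is a strong form of $\sigma$-centeredness that survives amalgamation.

\textbf{General regularity properties}

Let $\Q$ be a forcing notion of perfect subsets of $2^\omega$, ordered by inclusion. A set $X$ is \emph{$\Q$-nowhere dense} if every condition has an extension disjoint from $X$. The ideal $I_{\Q,\kappa}$ consists of the unions of at most $\kappa$ such sets. A set is \emph{$I$-measurable} if it differs from a Borel set by a member of $I$. For Cohen and random forcing, $I_{\Q,\aleph_0}$ is the meagre and the null ideal, respectively. The classification of ccc forcing notions by the consistency strength of measurability is proposed in [RoSh672, Problem 5.7] and pursued in [HwSh1067] and [GHS1097]. Its first test case is the following.

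\textbf{Problem:} Is there a definable non-sweet ccc forcing $\Q$ for which $ZF+DC+$``all sets of reals are $I_{\Q,\kappa}$-measurable'' needs no inaccessible? In particular, is there one for $\kappa=\aleph_0$?

\textbf{Saccharinity}

For $\kappa=\aleph_1$, Kellner and Shelah [KrSh859] found a proper non-ccc example. Horowitz and Shelah [HwSh1067] found Suslin ccc examples, in a model where countable choice fails. They asked whether one can have $DC$, and whether one can have $\kappa=\aleph_0$. Shelah [Sh1257] recently obtained $DC$, and even $DC_{\aleph_1}$, again for $\kappa=\aleph_1$.

These constructions use forcing notions with very few generic reals, and the $\aleph_1$-closure of the ideal absorbs all the other reals. For $\kappa=\aleph_0$ one has to control every point of an uncountable Borel set. We know of no earlier non-sweet ccc example with $\kappa=\aleph_0$. We shall prove:

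\textbf{Main theorem:} There are a $\Pi^1_2$ definition of a forcing notion $\Q$ and a generic extension $W$ of $L$ with $\omega_1^W=\omega_1^L$, such that in $L(\mathbb R)^W$, a model of $ZF+DC$, the forcing $\Q$ is ccc, $\omega^\omega$-bounding and non-sweet, the ideal $I_{\Q,\aleph_0}$ is non-trivial, and every set of reals is $I_{\Q,\aleph_0}$-measurable.

Main conclusion 18 contains more: the ideal is invariant under finite changes and ergodic, and every function is continuous on compact sets whose union is almost everything. The ideal therefore resembles the null ideal, although the model has an $\omega_1$-sequence of distinct reals. The price is in the complexity of $\Q$. It is $\Pi^1_2$ and not Suslin, and we prove its chain condition only in our model. The case $\kappa=\aleph_0$ for the particular Suslin forcing $\Q^2_{\mathbf n}$ of [HwSh1067] is not settled here.

\textbf{On the proof}

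The conditions of $\Q$ are products of finite blocks. We repeatedly add a generic product $K$, thinner than all the earlier ones. The finite modifications of its points form an $F_\sigma$ set which will be co-null. A point $x$ of this set may depend on $K$ and on everything added later, and the main task is to show that it nevertheless looks like a generic real (Claims 5 and 15). To make $\Q$ definable, each $K$ receives a real as a mark, and we show that no other product gets one (Claim 14).

Generic thinning of a countable forcing is Jensen's idea [Je], and a version invariant under finite changes appears in [KaLy]. Perfect sets of Cohen reals are the standard tool for non-ccc regularity in the Cohen model, see [KrSh859, Section 6]. Amalgamation and the use of centered sets to analyze quotients come from [Sh176]. Making a set projective by adding witnesses for its members only is in the spirit of [Ha]. Claim 17 is analogous to the use of balanced conditions in [LaZa].

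A remark on notation: 1. Stronger conditions are smaller. Concatenation of binary strings, or of sets of strings, is written as juxtaposition.

2. If $A$ is a complete subalgebra of $B$, then $\pr_A(b)$ is the least element of $A$ above $b$. If $G_A$ is generic for $A$, then $B:G_A=\{b\in B:\pr_A(b)\in G_A\}$. The \emph{amalgam} of $B_1$ and $B_2$ over $A$ is the completion of $A*((B_1:G_A)\times(B_2:G_A))$. In it, $b_1\wedge b_2>0$ iff $\pr_A(b_1)\wedge\pr_A(b_2)>0$, and these meets are dense. We identify iterations with their completions.

\textbf{\large 2. Chains, $Q(\K)$ and $S(\K)$}

In this section we define the countable forcing notions from which everything is built, and prove their key combinatorial property.

\textbf{Definition 1:} 1. A \emph{block} is a non-empty set $Z\subseteq 2^{[n,m)}$, where $n<m$. A \emph{finite chain on $[n,m)$} is a finite sequence $w$ of blocks on consecutive intervals that cover $[n,m)$. Its product is $[w]\subseteq 2^{[n,m)}$.

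2. A \emph{chain} is a sequence $K=(Z_j:j<\omega)$ of blocks on consecutive intervals that cover $\omega$, infinitely many of which have more than one element. Its \emph{tails} are the perfect sets $T=\prod_{j\geq k}Z_j\subseteq 2^{[n,\omega)}$, and we write $\st(T)=n$. The tail with $n=0$ is $[K]$. Let
\[\sat(K)=\bigcup\{sT: T\text{ is a tail of }K,\ s\in 2^{\st(T)}\}.\]

3. For tails $T,T'$ of possibly different chains, $T'\sqsubseteq T$ means that $\st(T')\geq\st(T)$ and $\sigma T'\subseteq T$ for some string $\sigma$.

4. A \emph{system} is a non-empty countable set $\K$ of chains whose tails are downward directed under $\sqsubseteq$. We refer to these tails as the tails of $\K$.

The relation $\sqsubseteq$ is transitive, and the later tails of a chain are below the earlier ones. So lower bounds in a system may be chosen to start arbitrarily late.

\textbf{Definition 2:} Let $\K$ be a system.

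1. $Q(\K)$ consists of the sets $sT$, where $T$ is a tail of $\K$ and $s\in 2^{\st(T)}$. It is ordered by inclusion.

2. $S(\K)$ consists of the pairs $(v,T)$, where $T$ is a tail of $\K$ and $v$ is a finite chain on $[0,\st(T))$. We let $(v',T')\leq(v,T)$ if $v'=v\cat w$ and $[w]T'\subseteq T$.

3. A chain $K$ \emph{satisfies} $(v,T)$ if $v$ is an initial segment of $K$ and the tail of $K$ that follows $v$ is contained in $T$.

4. Let $N\subseteq N'$ be transitive models of $ZFC$, and let $\K\subseteq\K'$ be systems in $N$ and $N'$, respectively. We say that $(N',\K')$ \emph{refines} $(N,\K)$ if every dense subset of $S(\K)$ in $N$ is predense in $S(\K')$.

Refinement is transitive. If $T'\sqsubseteq T$ is witnessed by a non-empty $\sigma$, then $(v\cat\langle\{\sigma\}\rangle,T')\leq(v,T)$. We call this operation \emph{padding}.

\textbf{Observation 3:} A generic filter on $S(\K)$ over $N$ yields a chain, and consists exactly of the conditions that this chain satisfies. A chain arises in this way iff it satisfies a member of every dense set in $N$. We then call it \emph{$\K$-generic over $N$}. Likewise, the generic filters on $Q(\K)$ correspond to the reals that belong to a member of every dense set in $N$.

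\textbf{Proof:} As tails are closed, the generic chain satisfies every condition in the filter. It suffices to see that, given $(v,T)$, the conditions which either extend it or are satisfied by no chain together with it are dense. Consider $(v',T')$ with $\st(T')\geq\st(T)$. The only non-trivial case is that $v'=v\cat w$ and $[w]T'\not\subseteq T$. Choose $\rho\in[w]$ and $z\in T'$ with $\rho z\notin T$, and pad by a long initial segment of $z$. Similarly, for every closed set, the members of $Q(\K)$ that are contained in it or disjoint from it are dense. \hfill$\square$

In particular, if $(N',\K')$ refines $(N,\K)$, then a chain that is $\K'$-generic over $N'$ is $\K$-generic over $N$.

\textbf{Claim 4:} Let $K$ be $\K$-generic over $N$.

a) Every tail of $\K$ has a tail of $K$ below it. Hence $\K\cup\{K\}$ is a system, and $S(\{K\})$ is dense in $S(\K\cup\{K\})$.

b) If $D\in N$ is dense in $Q(\K)$, then every member of $Q(\{K\})$ is a finite union of relatively clopen sets, each contained in a member of $D$. Hence every $x\in\sat(K)$ is $Q(\K)$-generic over $N$.

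c) $(N[K],\K\cup\{K\})$ refines $(N,\K)$.

\textbf{Proof:} a) By padding.

b) Let $(v,T)\in S(\K)$ and $n=\st(T)$. Going through the finitely many $s\in 2^n$, find a non-empty $\sigma$ and a tail $T'$ of $\K$ such that $\sigma T'\subseteq T$ and each $s\sigma T'$ is contained in a member of $D$. Then $(v\cat\langle\{\sigma\}\rangle,T')\leq(v,T)$. By genericity, $K$ has arbitrarily late tails $T''$ such that each $sT''$ is contained in a member of $D$. This gives (b).

c) Let $D\in N$ be open and dense in $S(\K)$. Let $(v_0,T)\in S(\K)$ and $n=\st(T)$. There are only finitely many finite chains on $[0,n)$. Going through them, find $w$ and $T'$ such that $[w]T'\subseteq T$ and $(v\cat w,T')\in D$ for every finite chain $v$ on $[0,n)$. By genericity, $K$ has arbitrarily late segments $w$ of this kind, followed by a tail contained in the corresponding $T'$. Given a condition in $S(\{K\})$, append the blocks of $K$ up to the end of such a segment. The result extends a member of $D$. \hfill$\square$

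The next claim says that we may replace $K$ by an arbitrary point of it, however that point is chosen.

\textbf{Claim 5:} Suppose that $K$ is $\K$-generic over $N$, that $(N',\K')$ refines $(N[K],\K\cup\{K\})$, and that $x\in N'\cap\sat(K)$. Then $(N',\K')$ refines $(N[x],\K)$.

\textbf{Proof:} By 4(b), $x$ is $Q(\K)$-generic over $N$. Let $\dot D\in N$ be a $Q(\K)$-name for an open dense subset of $S(\K)$. A \emph{switch at $n$} is a triple $(w^0,w^1,T)$, where $w^0,w^1$ are finite chains on the same interval $[n,m)$, $n<m$, and $T$ is a tail of $\K$ with $\st(T)=m$, such that
\[(*)\qquad s\sigma T\Vdash (v\cat w^{1-\epsilon},T)\in\dot D\]
for all $\epsilon<2$, $s\in 2^n$, $\sigma\in[w^\epsilon]$ and all finite chains $v$ on $[0,n)$.

$(*)_1$ For every tail $T_0$ of $\K$ there is a switch at $\st(T_0)$ with $([w^0]\cup[w^1])T\subseteq T_0$.

Why? Start with $w^0=w^1=\langle\{\sigma_0\}\rangle$, where $\sigma_0T\subseteq T_0$. We shall repeatedly pass to a triple $(w^0\cat z^0,w^1\cat z^1,T')$ with $[z^0]T',[z^1]T'\subseteq T$. Such a step preserves the instances of $(*)$ obtained so far, for all extensions of the strings $\sigma$ involved.

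To obtain the instance $(\epsilon,s,\sigma,v)$, choose $s\sigma\rho T_1\subseteq s\sigma T$ and $(v\cat w^{1-\epsilon}\cat z,T_2)\leq(v\cat w^{1-\epsilon},T)$ such that the former forces the latter into $\dot D$. Choose $T'\sqsubseteq T_1,T_2$ that starts later than both, with witnesses $\rho_1,\rho_2$. Put $z^\epsilon=\langle\{\rho\rho_1\}\rangle$ and $z^{1-\epsilon}=z\cat\langle\{\rho_2\}\rangle$. This step doesn't increase the size of $[w^\epsilon]$. So finitely many steps handle all instances with $\epsilon=0$, and then finitely many more handle those with $\epsilon=1$.

By $(*)_1$ and genericity, $K$ has arbitrarily late blocks $Z=[w^0]\cup[w^1]$ that come from a switch $(w^0,w^1,T)$, such that the tail $T_Z$ of $K$ following $Z$ is contained in $T$. Call these blocks \emph{good}.

Now let $(v_0,T_0)\in S(\K')$. Choose $n_0>\st(T_0)$ such that $x$ follows every block of $K$ beyond $n_0$. The conditions $(v\cat\langle Z\rangle,T_Z)$, where $Z$ is a good block beyond $n_0$, form a dense subset of $S(\K\cup\{K\})$ that belongs to $N[K]$. So one of them has a common extension $(v\cat\langle Z\rangle\cat z,T')$ with $(v_0,T_0)$ in $S(\K')$. Note that $v$ extends $v_0$.

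Let $(w^0,w^1,T)$ be the switch of $Z$, and choose $\epsilon$ such that $x$ passes through $[w^\epsilon]$. By $(*)$, $(v\cat w^{1-\epsilon},T)\in\dot D[x]$. The condition $(v\cat w^{1-\epsilon}\cat z,T')$ extends this one because $[z]T'\subseteq T_Z\subseteq T$. It extends $(v_0,T_0)$ because $[w^{1-\epsilon}]\subseteq Z$. Hence $\dot D[x]$ is predense in $S(\K')$. \hfill$\square$

\textbf{\large 3. Marks and the forcing $\Q$}

From now on the ground model is $L$, and all the Boolean algebras, names and embeddings in Sections 3--6 belong to $L$.

\textbf{Definition 6:} 1. In $L$, define $\gamma_\alpha$ and $c_\alpha:2^{<\omega}\to\omega$ by induction on $\alpha<\omega_1$. Let $\gamma_\alpha>\alpha$ be least such that $L_{\gamma_\alpha}$ satisfies $ZFC$ without power set and contains $(\gamma_\beta,c_\beta:\beta<\alpha)$. Let $c_\alpha$ be the $<_L$-least function that is Cohen over $L_{\gamma_\alpha}$ and, if $\alpha<\omega$, extends the $\alpha$-th finite partial function.

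2. For a chain $K$, let $r_K\in 2^\omega$ code the set of its blocks, through a recursive enumeration of all blocks. We call $m\in\omega^\omega$ a \emph{mark} of $K$ if for every $\alpha<\omega_1^L$ we have $c_\alpha(r_K\rest k)\leq m(k)$ for all but finitely many $k$.

3. $\Q$ consists of the sets $sT$, where $T$ is a tail of a chain that has a mark and $s\in 2^{\st(T)}$. It is ordered by inclusion.

4. $\mathbb M(K)$ is the forcing that adds a mark of $K$. Its conditions are pairs $(t,F)\in\omega^{<\omega}\times[\omega_1^L]^{<\omega}$. We let $(t',F')\leq(t,F)$ if $t'\supseteq t$, $F'\supseteq F$, and $t'(k)\geq c_\alpha(r_K\rest k)$ for $\alpha\in F$ and $|t|\leq k<|t'|$.

The set of all $c_\alpha$ is $\Sigma^1_2$, so ``$m$ is a mark of $K$'' is $\Pi^1_2$. If a condition of $\Q$ is presented together with its chain and a mark, then $\Q$ is a $\Pi^1_2$ set with an arithmetical quasi-order. Note also that finitely many distinct $c_\alpha$ with $\alpha\geq\delta$ are mutually Cohen over $L_\delta$, and that every finite partial function is extended by some $c_\alpha$.

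\textbf{Definition 7:} 1. A \emph{marked algebra} is a complete Boolean algebra $B$ with a countable family $((\dot K_i,\dot m_i):i\in J_B)$ of pairs of names, such that $\dot m_i$ is forced to be a mark of $\dot K_i$. We write $\dot r_i$ for $r_{\dot K_i}$, and let
\[\tau(i,\alpha,\ell)=\bv{(\forall k\geq\ell)\ c_\alpha(\dot r_i\rest k)\leq\dot m_i(k)}.\]

2. $A\subseteq B$ means that $A$ is a complete subalgebra of $B$, $J_A\subseteq J_B$, and the pairs indexed by $J_A$ are the same in both. An amalgam carries the pairs of its two factors, identified only over the base. An iteration adds no pair unless we say so.

3. $B$ is \emph{soft over} $A\subseteq B$ if $A$ forces the following. There is a countable family $\mathcal U$ of proper filters on $B$, each including $G_A$, such that for every $b\in B:G_A$ and every finite $F\subseteq J_B\setminus J_A$ there are $U\in\mathcal U$ and $\ell$ with
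\[b\in U\qquad\text{and}\qquad \tau(i,\alpha,\ell)\in U\ \text{ for all }i\in F,\ \alpha<\omega_1.\]

4. $B$ is \emph{soft} if it is soft over the trivial algebra with no pairs.

A soft algebra is $\sigma$-centered.

\textbf{Observation 8:} a) If $C$ is soft over $B$ and $B$ is soft over $A$, then $C$ is soft over $A$.

b) If $A\subseteq B\subseteq C$ and $C$ is soft over $A$, then so is $B$.

c) If $B_2$ is soft over $A\subseteq B_1$, then the amalgam of $B_1$ and $B_2$ over $A$ is soft over $B_1$.

d) If $B_0\subseteq B_1\subseteq\dots\subseteq B$, $\bigcup_nB_n$ is dense in $B$, $J_B=\bigcup_nJ_{B_n}$, and each $B_{n+1}$ is soft over $B_n$, then $B$ is soft over $B_0$.

e) If $A\subseteq B$, $J_A=J_B$, and for some countable $Y\subseteq B$ the non-zero meets $a\wedge y$ ($a\in A$, $y\in Y$) are dense in $B$, then $B$ is soft over $A$.

f) $A*\mathbb M(\dot K)$, with the new pair $(\dot K,\dot m)$, is soft over $A$.

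\textbf{Proof:} a) Let the $B$-names $\dot U_n$ witness that $C$ is soft over $B$. In $L[G_A]$, for each witnessing filter $U$ on $B$ and each $n$, take the filter $\{c\in C:(\exists b\in U)\ b\Vdash c\in\dot U_n\}$. It includes $U$. Given $c$ and $F$, choose $b\leq\pr_B(c)$ in $B:G_A$ that decides $n$ and $\ell$ for $c$ and $F\setminus J_B$. Then choose $U$ for $b$ and $F\cap J_B$, and take the larger $\ell$.

b) Restrict the filters.

c) Use the filters generated by $G_{B_1}\cup U$, where $U$ is a witness for $B_2$ over $A$. They are proper. By genericity, every element of the quotient lies above some $b_1\wedge b_2$ with $b_1\in G_{B_1}$ and $b_2\in B_2:G_A$.

d) Use the filters generated by the witnesses for the algebras $B_n$ over $B_0$.

e) Use the filters generated by $G_A\cup\{y\}$, for $y\in Y\cap(B:G_A)$.

f) For each $t$, use the filter generated by $G_A$ and all the conditions $(t,F)$. \hfill$\square$

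We shall often use (c) in the following form. If $A\subseteq B$ and $\dot Y$ is an $A$-name of a forcing notion, then $B*\dot Y$ is the amalgam of $B$ and $A*\dot Y$ over $A$.

\textbf{\large 4. States and amalgamation}

Let $K_\emptyset$ be the chain whose $n$-th block is $2^{[n,n+1)}$.

\textbf{Definition 9:} A \emph{state} is a marked algebra $P$ such that:

1. $P$ is soft.

2. $P$ forces that $\K_P=\{K_\emptyset\}\cup\{\dot K_i:i\in J_P\}$ is a system.

3. For some countable $P^\circ\subseteq P$, the non-zero finite meets of members of $P^\circ$ and elements $\tau(i,\alpha,\ell)$ are dense in $P$.

We let $P^*=P*S(\K_P)$, and $\dot K_P$ is the name of the generic chain added by the last step.

By $CH$ and the ccc, a state has size at most $\aleph_1$. The members of $S(\K_P)$ and $Q(\K_P)$ have countably many \emph{canonical names}, given by a finite object, the index of a chain and the number of a tail. Hence $P^*$ and $P*Q(\K_P)$ satisfy 9(3), and they are soft over $P$ by 8(e).

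\textbf{Definition 10:} Let $A\subseteq P$ be states. The inclusion is \emph{strong} if:

1. $P$ forces that $(L[G_P],\K_P)$ refines $(L[G_A],\K_A)$.

2. $P^*$ is soft over $A^*$.

A \emph{strong embedding} is an isomorphism onto a strongly included state.

In clause 2, $A^*$ is identified with the subalgebra of $P^*$ generated by $A$ and $\dot K_P$. This is legitimate, since $\dot K_P$ is $\K_A$-generic over $L[G_A]$ by clause 1, and every condition of $S(\K_A)$ is a condition of $S(\K_P)$. The latter fact also shows that
\[\pr_{A^*}(p)=\pr_A(p)\qquad\text{for }p\in P.\tag{1}\]
By 8(a), a composition of strong embeddings is strong.

\textbf{Claim 11:} Let $P$ be a state. Suppose that $C\supseteq P^*$ is soft over $P^*$, satisfies 9(3), and forces that every tail of every $\dot K_i$ ($i\in J_C$) has a tail of $\dot K_P$ below it. Then $C^+=C*\mathbb M(\dot K_P)$, with the new pair, is a state, and $P\subseteq C^+$ is strong.

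\textbf{Proof:} Clause 9(1) follows from Observation 8, and 9(2) from the assumption on tails. For 9(3), add the values $\bv{t\subseteq\dot m}$ to the countable set. Write $K$ for $K_P$. The poset $S(\{K\})$ is dense in $S(\K_{C^+})$, so 10(1) follows from 4(c).

For the same reason, $(C^+)^*$ is the amalgam of $C^+$ and $E=P^**S(\{K\})$ over $P^*$. By 8(c) it is soft over $E$. The relevant copy of $P^*$ in $(C^+)^*$ is generated by $P$ and the last generic chain, and lies between $P$ and $E$. Since $E$ arises from $P$ by two countable forcing notions, $E$ is soft over that copy by 8(e). Now apply 8(a). \hfill$\square$

By 4(a), the claim applies to $C=P^*$. We denote the resulting state by $P^+$.

\textbf{Claim 12:} Let $A\subseteq P_1$ and $A\subseteq P_2$ be strong, and let $p_l\in P_l$ satisfy $\pr_A(p_1)\wedge\pr_A(p_2)>0$. Then there are a state $P$ and strong embeddings $g_l:P_l\to P$ that agree on $A$, such that $g_1(p_1)\wedge g_2(p_2)>0$.

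\textbf{Proof:} Let $C$ be the amalgam of $P_1^*$ and $P_2^*$ over $A^*$. In $C$, the names $\dot K_{P_1}$ and $\dot K_{P_2}$ denote the same chain. By 8(c), $C$ is soft over each $P_l^*$. It satisfies 9(3), since meets of elements of the two factors are dense. The assumption on tails in Claim 11 holds by 4(a). So $P=C^+$ strongly includes both $P_1$ and $P_2$. Finally, $p_1\wedge p_2>0$ by (1). \hfill$\square$

\textbf{Claim 13:} If $P_0\subseteq P_1\subseteq\cdots$ are strong inclusions, then the completion $P$ of their union, with all their pairs, is a state, and each $P_n\subseteq P$ is strong.

\textbf{Proof:} Clauses 9(2) and 9(3) are clear. Every condition of $S(\K_P)$ belongs to some $S(\K_{P_n})$, which gives 10(1). It also follows that the complete subalgebras $P_n^*$ have a dense union in $P^*$. So 8(d) gives 10(2). By 8(a), $P^*$ is soft, and by 8(b) so is $P$. \hfill$\square$

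\textbf{\large 5. Not adding an unwanted mark}

\textbf{Claim 14:} A state $P$ forces that the only chains with a mark are the $\dot K_i$ ($i\in J_P$).

\textbf{Proof:} Suppose that $p$ forces that $\dot m$ is a mark of a chain whose code $\dot r$ differs from every $\dot r_i$. Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing these objects and $P^\circ$, and let $\delta=M\cap\omega_1$. The hereditarily countable sets of $M$ belong to $L_\delta$. Choose $\ell_*$ and $q\leq p$ of the form given by 9(3) such that
\[q\Vdash(\forall k\geq\ell_*)\ c_\delta(\dot r\rest k)\leq\dot m(k).\]
Collecting the factors that lie in $M$, write
\[q=q_0\wedge\bigwedge_{j<n}\tau(i_j,\alpha_j,\ell_j),\qquad q_0\in M,\quad q_0\leq p,\quad \alpha_j\geq\delta.\]
Let $\Gamma=\{\delta\}\cup\{\alpha_j:j<n\}$ and $\bar c=(c_\alpha:\alpha\in\Gamma)$.

An \emph{approximation of height $h$} is a tuple $\bar t=(t_\alpha:\alpha\in\Gamma)$ of functions $t_\alpha:2^{<h}\to\omega$. For such a tuple let
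\[q[\bar t]=q_0\wedge\bigwedge_{j<n}\bv{t_{\alpha_j}(\dot r_{i_j}\rest k)\leq\dot m_{i_j}(k)\text{ whenever }\ell_j\leq k<h}.\]
Call $q'\in P$ \emph{free beyond $h$} if some proper filter contains $q'$ and all the $\tau(i_j,\alpha,h)$, for $j<n$ and $\alpha<\omega_1$. As $P$ is soft, every $q'>0$ is free beyond all large $h$. Fix $h_0\geq\ell_*,\ell_0,\dots,\ell_{n-1}$ such that $q$ is free beyond $h_0$, and let $\bar t^0$ be the restriction of $\bar c$ to height $h_0$.

$(*)_1$ If $\bar t$ extends $\bar t^0$, then $q[\bar t]>0$.

Why? Choose $\beta_j$ with $c_{\beta_j}\supseteq t_{\alpha_j}$. Then $0<q\wedge\bigwedge_j\tau(i_j,\beta_j,h_0)\leq q[\bar t]$.

Let $D$ be the set of approximations $\bar t\supseteq\bar t^0$, of any height $h$, for which some $q'\leq q[\bar t]$ is free beyond $h$ and forces $t_\delta(\dot r\rest k)>\dot m(k)$ for some $k\in[\ell_*,h)$.

$(*)_2$ $D$ is dense among the extensions of $\bar t^0$.

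Why? Let $\bar t\supseteq\bar t^0$ have height $h$. By $(*)_1$ and the choice of $p$, there are $0<q'\leq q[\bar t]$, $k\geq h$, $\nu\in 2^k$ and $d<\omega$ such that $q'$ forces $\dot r\rest k=\nu$, $\dot m(k)=d$, and $\dot r_{i_j}\rest k\neq\nu$ for all $j<n$. Choose $h'>k$ such that $q'$ is free beyond $h'$. Extend $\bar t$ to $\bar t'$ of height $h'$ by zeros, except that $t'_\delta(\nu)=d+1$. Then $q'\leq q[\bar t']$, so $\bar t'\in D$.

After indexing $\Gamma$ by natural numbers, $D$ belongs to $M$, and hence to $L_\delta$. As $\bar c$ is Cohen over $L_\delta$, it extends some $\bar t\in D$. Let $h$ and $q'$ witness this. Then $q'\wedge\bigwedge_j\tau(i_j,\alpha_j,h)$ is non-zero, extends $q$, and forces $c_\delta(\dot r\rest k)>\dot m(k)$ for some $k\geq\ell_*$. This is a contradiction. \hfill$\square$

\textbf{\large 6. All points of a generic chain look alike}

\textbf{Claim 15:} Let $P_0$ be a state, $\dot K=\dot K_{P_0}$, and let $A$ be the state $P_0*Q(\K_{P_0})$. Suppose that $P_0^+\subseteq P$ is strong, and that $\dot x$ is a $P$-name forced to be in $\sat(\dot K)$. Suppose also that $p\wedge\bv{\dot x\in\dot a}>0$ for every condition $(p,\dot a)$ of $A$. Then there is a strong embedding of $A$ into $P$ that is the identity on $P_0$ and sends the generic real of $A$ to $\dot x$.

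\textbf{Proof:} Write $N=L[G_{P_0}]$ and $\K=\K_{P_0}$. By assumption $(L[G_P],\K_P)$ refines $(N[K],\K\cup\{K\})$. So Claims 4(b) and 5 show that $x$ is $Q(\K)$-generic over $N$ and that $(L[G_P],\K_P)$ refines $(N[x],\K)$. With the last assumption of the claim, this gives a complete embedding that satisfies 10(1). It remains to prove 10(2).

\emph{Step 1: A second generic chain.} Let $K^1=K_P$, let $B=P^**S(\{K^1\})$, and let $K^2$ be the last generic chain. By Claim 4, $K^2$ is $\K_P$-generic over $L[G_P]$, and every condition of $S(\K_P)$ can be satisfied by it. So $P$ and $K^2$ generate a copy of $P^*$ in $B$. The corresponding copy of $A^*$ is generated by $P_0$, $x$ and $K^2$. By 8(b), it suffices to prove that $B$ is soft over this copy of $A^*$.

Let $Y=Q(\K)\times S(\K)$, a countable forcing in $N$. Let $g\subseteq Y$ be the filter given by $(x,K^2)$. It is generic over $N$, and $N[g]$ is the extension by $A^*$.

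\emph{Step 2: Limit points.} Let $E_0=P_0^**S(\{K\})$ be the subalgebra of $P^*$ generated by $P_0$, $K$ and $K^1$, with the pairs of $P_0$ only. The algebra $(P_0^+)^*$ is the amalgam of $P_0^+$ and $E_0$ over $P_0^*$, so it is soft over $E_0$. Hence $P^*$ is soft over $E_0$.

Work in $N_1=N[K,K^1]$, computing Boolean values in the quotient of $P^*$. Extend the witnessing filters to ultrafilters, and keep only those that contain $\bv{\dot x\in sT}$ for some $sT\in Q(\{K\})$. They still witness softness, since every element of the quotient has an extension that forces such a statement. List them as $U_j$ ($j<\omega$), and define $x_j\in 2^\omega$ by
\[x_j(k)=\epsilon\iff\bv{\dot x(k)=\epsilon}\in U_j.\]
If $\bv{\dot x\in sT}\in U_j$, then $x_j\in sT$, because $sT$ is closed. So $x_j\in N_1\cap\sat(K)$. Moreover,
\[x_j\in a\in Q(\K)\ \Longrightarrow\ \bv{\dot x\in a}\in U_j.\tag{2}\]
Indeed, $a\cap sT$ is clopen in $sT$, by 4(b) applied to the conditions that are contained in $a$ or disjoint from it.

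By 4(c), $(N_1,\K\cup\{K,K^1\})$ refines $(N[K],\K\cup\{K\})$. By Claim 5, it therefore refines $(N[x_j],\K)$. Hence $(x_j,K^2)$ gives a filter $g_j\subseteq Y$ that is generic over $N$.

Let $E\subseteq B$ be generated by $E_0$ and $K^2$. Then $B$ is the amalgam of $P^*$ and $E$ over $E_0$. As in 8(c), the filters $U'_j$ generated by $U_j\cup G_E$ witness that $B$ is soft over $E$. For $y\in Y$ write $b_y=\bv{y\in\dot g}$. By (2), $y\in g_j$ implies $b_y\in U'_j$. The converse holds too, since any $y\notin g_j$ is incompatible with a member of $g_j$. Thus
\[y\in g_j\iff b_y\in U'_j.\tag{3}\]

\emph{Step 3: The witnessing filters.} Work over $N$, replacing $B$ and $E$ by their quotients. The quotient $E$ has a countable dense set $E^\circ$, being a finite iteration of countable forcing notions. Fix $E$-names $\dot U'_j$ and $\dot g_j$ for the objects of Step 2. For $e\in E^\circ$ and $j<\omega$, consider the filter
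\[V_{e,j}=\{b\in B:e\Vdash b\in\dot U'_j\}.\]
In $N[g]$, call $(e,j)$ \emph{admissible} if for every $y\in g$ some extension of $e$ forces $y\in\dot g_j$. By (3), such an extension forces both $b_y$ and any given $b\in V_{e,j}$ into $\dot U'_j$. So if $(e,j)$ is admissible, then $V_{e,j}\cup\{b_y:y\in g\}$ generates a proper filter. It includes the generic filter of $A^*$. We shall prove that these countably many filters witness softness.

Fix $b\in B$ and a finite $F\subseteq J_P\setminus J_{P_0}$. In $N$, let $D$ be the set of $y\in Y$ such that either $b\wedge b_y=0$, or for some $e,j,\ell$:

$(\alpha)$ $V_{e,j}$ contains $b$ and all the $\tau(i,\alpha,\ell)$ with $i\in F$, $\alpha<\omega_1$.

$(\beta)$ Every $y'\leq y$ is forced into $\dot g_j$ by some extension of $e$.

The set $D$ is dense. To see this, suppose that $b\wedge b_{y_0}>0$. As $B$ is soft over $E$, there are $e,j,\ell$ such that $(\alpha)$ holds with $b\wedge b_{y_0}$ in place of $b$. By (3), $e$ forces $y_0\in\dot g_j$. Since $\dot g_j$ is forced to be generic, the conditions that $e$ forces out of $\dot g_j$ are not dense below $y_0$. So some $y\leq y_0$ satisfies $(\beta)$.

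If $b$ belongs to the quotient of $B$ over $A^*$, then a member of $g\cap D$ must satisfy $(\alpha)$ and $(\beta)$. By $(\beta)$ the pair $(e,j)$ is admissible, and by $(\alpha)$ its filter is as required. \hfill$\square$

\textbf{\large 7. The model and the main measurability claim}

In $L$, let $\mathbb H$ be the set of states whose elements and indices are distinct ordinals below $\omega_2$. Let $P'\leq P$ if $P\subseteq P'$ is a strong inclusion. Any strong extension of a member of $\mathbb H$ has a copy in $\mathbb H$ that extends this member. By Claim 13, $\mathbb H$ is $\sigma$-closed.

Let $H\subseteq\mathbb H$ be generic over $L$, and let $\mathbb B=\bigcup H$. This is a Boolean algebra in which every $P\in H$ is a complete subalgebra. Let $G\subseteq\mathbb B$ be generic over $L[H]$, and put $W=L[H][G]$ and $G_P=G\cap P$. We identify $\mathbb H*\mathbb B$ with its dense set of pairs $(P,p)$, where $0<p\in P$.

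\textbf{Claim 16:} a) In $L[H]$, $\mathbb B$ is ccc, and any countably many maximal antichains are contained in one $P\in H$. Hence $\omega_1^W=\omega_1^L$, and every real of $W$ belongs to some $L[G_P]$.

b) The chains that have a mark in $W$ are exactly the $K_i$, for $i\in J_P$ and $P\in H$. Their tails are downward directed.

c) Let $z\in W$ be a real, and let $(D_n:n<\omega)\in W$ be dense subsets of $\Q$. Then there is $P$ such that $P^+\in H$, $z\in L[G_P]$, and each $D_n$ includes a dense subset of $Q(\K_P)$ that belongs to $L[G_P]$.

Here and below $P^+$ stands for any copy over $P$.

\textbf{Proof:} a) Let $\dot X$ be an $\mathbb H$-name of a maximal antichain. Every $P\in\mathbb H$ has an extension $P'$ containing countably many elements which $P'$ forces into $\dot X$ and whose projections to $P$ have supremum $1$. Indeed, as long as the supremum is less than $1$, we can extend and add an element that increases it. We pass countable limits by $\sigma$-closure, and the process stops at a countable stage because $P$ is ccc.

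Repeat this $\omega$ times and take the limit given by Claim 13. The elements collected along the way are predense in the limit, and therefore in $\mathbb B$. So the limit forces that they exhaust $\dot X$. The same construction handles countably many names at once. The remaining assertions follow, since $\mathbb H$ adds no countable sequences.

b) By (a), Claim 14 and 9(2).

c) Fix names for the given objects, and let $P_0\in\mathbb H$. Extending it, we may assume by (a) that $z$ has a $P_0$-name. By (b), every member of $\Q$ has a canonical name in some state of $H$, and every member of $Q(\K_P)$, for $P\in H$, contains a member of $\Q$. So by (a) we can choose $P_{k+1}\leq P_k$ with the following property. For every $n$ and every canonical name $\dot a$ over $P_k$ of a member of $Q(\K_{P_k})$, there is a maximal antichain of $p\in P_{k+1}$, each with a canonical name $\dot a'$ over $P_{k+1}$, such that
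\[(P_{k+1},p)\Vdash\dot a\supseteq\dot a'\in\dot D_n.\]
Let $P$ be the limit. These antichains and names define the required dense sets in $L[G_P]$, and $P^+\leq P_0$. So (c) follows by density. \hfill$\square$

\textbf{Claim 17:} Let $A$ be a state, $\dot z$ an $A$-name of a real, $\varphi$ a formula and $\bar\gamma$ a tuple of ordinals. There is $e\in A$ such that for every $P\in\mathbb H$ and every strong embedding $f:A\to P$,
\[(P,1)\Vdash\ \big(L(\mathbb R)\models\varphi(f(\dot z),\bar\gamma)\big)\iff f(e)\in G.\]

\textbf{Proof:} Let $e^+$ be the supremum of the elements $f^{-1}(\pr_{f[A]}(p))$, taken over all $P,f,p$ such that $(P,p)$ forces $L(\mathbb R)\models\varphi(f(\dot z),\bar\gamma)$. Define $e^-$ in the same way from $\neg\varphi$. We claim that $e^+\wedge e^-=0$.

Otherwise there are $(P_1,f_1,p_1)$ and $(P_2,f_2,p_2)$ that force opposite statements and have compatible projections. Claim 12 gives $P\in\mathbb H$ and strong embeddings $g_l:P_l\to P$ with $g_1f_1=g_2f_2$ and $p=g_1(p_1)\wedge g_2(p_2)>0$. Each $g_l$ extends to a permutation of $\omega_2$. This permutation induces an automorphism of $\mathbb H*\mathbb B$, which doesn't change the generic extension. So $(g_l[P_l],g_l(p_l))$ forces about $g_lf_l(\dot z)$ what $(P_l,p_l)$ forces about $f_l(\dot z)$. Then $(P,p)$ forces both statements, a contradiction.

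Take $e=e^+$. A condition that forces the statement about $\varphi$ lies below $f(e^+)$. A condition that forces its negation lies below $f(e^-)$, and so is disjoint from $f(e^+)$. \hfill$\square$

\textbf{Main conclusion 18:} We have $\omega_1^W=\omega_1^L$, and the following hold in $L(\mathbb R)^W$, where $I=I_{\Q,\aleph_0}$.

a) $ZF+DC$, and there is an $\omega_1$-sequence of distinct reals.

b) $I$ is the family of $\Q$-nowhere dense sets. It is a $\sigma$-ideal generated by $G_\delta$ sets, which contains all singletons and no member of $\Q$.

c) $\Q$ is ccc and $\omega^\omega$-bounding. It is not $\sigma$-linked, hence not sweet.

d) Every $X\subseteq 2^\omega$ equals an $F_\sigma$ set modulo $I$. If $X\notin I$, then $X$ contains a member of $\Q$.

e) For every $f:2^\omega\to 2^\omega$ there are countably many members of $\Q$, whose union has its complement in $I$, on each of which $f$ is continuous.

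f) $I$ is invariant under changing finitely many coordinates. If a set is closed under such changes, then it or its complement is in $I$. There is no selector for equality modulo finite.

g) $I_{\Q,\aleph_1}=I$.

In particular, $ZF+DC+$(a)--(g) is equiconsistent with $ZFC$.

\textbf{Proof:} Clause (a) follows from 16(a), as $L(\mathbb R)$ of a model of $ZFC$ satisfies $DC$. We argue in $W$. The witnesses produced below are coded by reals, so they belong to $L(\mathbb R)$. Call a chain \emph{marked} if it has a mark. We start with two facts.

$(*)_1$ If $K$ is marked, then every $q\in\Q$ has an extension in $\Q$ that is contained in a member of $Q(\{K\})$.

Why? By 16(b), $q$ contains some $sT'\in\Q$ such that $T'$ is below a tail of $K$. All points of $sT'$ follow $K$ from the first block that starts at or after $\st(T')$. Now lengthen $s$ beyond the start of that block.

$(*)_2$ If $D_n$ ($n<\omega$) are dense in $\Q$, then there is a marked $K$ such that, for every $n$, every member of $Q(\{K\})$ is a finite union of relatively clopen sets, each contained in a member of $D_n$.

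Why? Take $P$ from 16(c), let $K=K_P$, and apply 4(b). The chain $K$ is marked because $P^+\in H$.

Clause (b). By $(*)_1$, the complement of $\sat(K)$ is $\Q$-nowhere dense whenever $K$ is marked. By $(*)_2$, any countably many $\Q$-nowhere dense sets are disjoint from a single such $\sat(K)$. Hence
\[I=\{X:X\cap\sat(K)=\emptyset\text{ for some marked }K\},\tag{4}\]
and this is the family of $\Q$-nowhere dense sets. The rest of (b) is immediate, as the conditions are perfect sets.

Clause (c). Suppose that finitely many conditions cover $q\in\Q$. If $q'\leq q$, then one of these closed sets has non-empty interior in $q'$, and so is compatible with $q'$. Thus they are predense below $q$. Given dense sets $D_n$, take $K$ from $(*)_2$. The countable set $Q(\{K\})$ is predense by $(*)_1$, and below each of its members a finite subset of each $D_n$ is predense. So $\Q$ is ccc and $\omega^\omega$-bounding.

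Suppose that $\Q=\bigcup_n\Q_n$ with each $\Q_n$ linked. Let $\mathcal F_n$ be the closure of $\Q_n$ in the space of non-empty compact sets. Any two members of $\mathcal F_n$ intersect. Choose $P$ with $P^+\in H$ such that these closed families are coded in $L[G_P]$. Since $[K_P]\in\Q$, some $(v,T)\in S(\K_P)$ forces, over $L[G_P]$, that $[\dot K_P]\in\mathcal F_n$ for a fixed $n$. Pad $(v,T)$ by two different strings of the same length. The two extensions force $[\dot K_P]$ into disjoint clopen sets. By $\Sigma^1_1$-absoluteness, $\mathcal F_n$ has a member inside each of these sets, a contradiction.

Clause (d). Write $X=\{x:L(\mathbb R)\models\varphi((x,z),\bar\gamma)\}$, where $z$ is a real. Choose $P_0$ such that $P_0^+\in H$ and $z$ has a $P_0$-name. Let $K=K_{P_0}$, $\K=\K_{P_0}$ and $A=P_0*Q(\K)$. Apply Claim 17 to $A$ and the pair consisting of its generic real and $z$, obtaining $e\in A$. In $L[G_{P_0}]$, let $D$ be the dense set of $a\in Q(\K)$ that decide whether $e$ is in the generic filter.

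$(*)_3$ If $x\in\sat(K)$ and $x\in a\in D$, then $x\in X$ iff $a$ forces $e$ into the generic filter.

Why? Choose $P\leq P_0^+$ in $H$ and a $P$-name $\dot x$ for $x$. Choose $p\in G_P$ that forces $\dot x\in\sat(\dot K)$ and decides the first block of $\dot K$ to be some $Z$. Modify $\dot x$ so that outside $p$ it names the leftmost point of $[\dot K]$.

We check the last assumption of Claim 15. Over $L[G_{P_0}]$, any $a'\in Q(\K)$ contains some $sT\in Q(\K)$ with $s$ longer than the strings in $Z$. The condition $(\langle\{s\}\rangle,T)$ forces that the first block of $\dot K$ is not $Z$ and that $[\dot K]\subseteq a'$. So it forces $\dot x\in a'$.

Claim 15 now gives a strong embedding $f:A\to P$ over $P_0$ that sends the generic real to $\dot x$. By Claim 17, $x\in X$ iff $f(e)\in G$. The generic filter that $x$ defines on $Q(\K)$ contains $a$, so $(*)_3$ follows.

By $(*)_3$ and 4(b), $X\cap q$ is clopen in $q$ for every $q\in Q(\{K\})$. So $X\cap\sat(K)$ is $F_\sigma$, and it equals $X$ modulo $I$ by (4). If $X\notin I$, then one of these clopen sets is non-empty, and it contains a member of $Q(\{K\})\subseteq\Q$.

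Clause (e). By (b) and (d), for each $n$ the conditions on which $f(x)(n)$ is constant are dense. Take $K$ from $(*)_2$. Then $f$ is continuous on every member of $Q(\{K\})$.

Clause (f). Invariance follows from (4). If $X\notin I$ is closed under finite changes, then by (d) it contains some $sT$, where $T$ is a tail of a marked chain $K$. So it contains $\sat(K)$. A selector would be outside $I$, since countably many finite changes of it cover $2^\omega$. It would therefore contain a condition. But every condition has two distinct points that are equal modulo finite.

Clause (g). Work in $L(\mathbb R)$. Suppose that $X_\alpha\in I$ for $\alpha<\omega_1$ and that $X=\bigcup_\alpha X_\alpha\notin I$. Fix distinct reals $d_\alpha$ ($\alpha<\omega_1$). For $x\in X$ let $f(x)=d_\alpha$, where $\alpha$ is least with $x\in X_\alpha$, and let $f(x)=d_0$ elsewhere. By (d) and (e), $f$ is continuous on some condition $q\subseteq X$. So $f[q]$ is compact and well-orderable. If it were uncountable, then $2^\omega$ would be well-orderable, contradicting (f). Hence $q$ is covered by countably many $X_\alpha$, contradicting (b). \hfill$\square$

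\textbf{Remark:} By [Sh176], this model has a set that is not Lebesgue measurable. So the argument against measurability from an $\omega_1$-sequence of reals can't be carried out using only the properties (b)--(g), even for a projective ideal.

\textbf{\large 8. Open Questions}

Our ideal is built together with the model, and this is why the conditions need marks.

\textbf{Problem 1:} Can $\Q$ in the main theorem be replaced by a Suslin ccc forcing that is nowhere equivalent to Cohen forcing? In particular, can it be replaced by $\Q^2_{\mathbf n}$ of [HwSh1067]?

Two further improvements would be of interest, the first in view of [Sh1257].

\textbf{Problem 2:} Can one have $DC_{\aleph_1}$ in Main conclusion 18? Can the ideal be invariant under all translations?

\textbf{\large 9. References}

[GHS1097] Mohammad Golshani, Haim Horowitz and Saharon Shelah. On the classification of definable ccc forcing notions. arXiv:1610.07553.

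[Ha] Leo Harrington. Long projective wellorderings. Annals of Mathematical Logic 12 (1977), 1--24.

[HwSh1067] Haim Horowitz and Saharon Shelah. Saccharinity with ccc. arXiv:1610.02706.

[Je] Ronald Jensen. Definable sets of minimal degree. Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 122--128.

[KaLy] Vladimir Kanovei and Vassily Lyubetsky. A definable $\mathsf E_0$-class containing no definable elements. arXiv:1408.6642.

[KrSh859] Jakob Kellner and Saharon Shelah. Saccharinity. The Journal of Symbolic Logic 76 (2011), 1153--1183.

[LaZa] Paul Larson and Jind\v{r}ich Zapletal. Geometric Set Theory. American Mathematical Society, 2020.

[RoSh672] Andrzej Ros{\l}anowski and Saharon Shelah. Sweet \& sour and other flavours of ccc forcing notions. Archive for Mathematical Logic 43 (2004), 583--663.

[Sh176] Saharon Shelah. Can you take Solovay's inaccessible away? Israel Journal of Mathematics 48 (1984), 1--47.

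[Sh1257] Saharon Shelah. Homogeneous forcing. arXiv:2603.17949.

[So] Robert Solovay. A model of set-theory in which every set of reals is Lebesgue measurable. Annals of Mathematics 92 (1970), 1--56.

\end{document}
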